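\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\hc}{\hat c}
\newcommand{\Jac}{\operatorname{Jac}}

\title{The Cohomology of the Landau-Ginzburg Complex of a Simple Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In 1993, Witten reduced the chiral algebra of a Landau-Ginzburg model to
the cohomology of a differential on a $bc\be\ga$-system. For a simple
singularity, this cohomology is conjectured to be a direct sum of unitary
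$N=2$ modules, with multiplicities given by the Cappelli-Itzykson-Zuber
modular invariant of the same $ADE$ type. The conjecture has been verified
for characters, and in type $A$ for the cohomology itself. We prove it in
all types by a single argument. For an arbitrary isolated
quasi-homogeneous singularity, we show that the cohomology satisfies every
spectral flow of the BPS inequality, and we find all classes for which
equality holds.
\end{abstract}
\maketitle

\section{Introduction}
Martinec and Vafa-Warner \cite{Ma}\cite{VW} conjectured that the
Landau-Ginzburg model of a simple singularity $W$ flows to the $N=2$
minimal model with the same $ADE$ label. Witten \cite{Wi} extracted from
this a statement about vertex algebras. The chiral algebra of the model is
the cohomology $H^*(W)$ of a $bc\be\ga$-system with respect to the zeroth
Fourier mode of $dW$. It carries an $N=2$ structure (see also
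\cite{FGLS}), and it should be the part of the minimal model in which the
right-moving state is a chiral primary. The resulting character identities
were established in \cite{DY}\cite{KYY}. Characters cannot detect classes
which cancel in pairs, nor can they decide whether the $N=2$ action is
completely reducible.

In type $A$, the cohomology is computed by the free field resolutions of
Feigin-Semikhatov \cite{FS}; see also \cite{GM}. Since $E_6$ and $E_8$ are
sums of singularities of type $A$, their cohomology is then a tensor
product of known algebras. The chiral algebras of types $D$ and $E$ were
studied by Dedushenko \cite{De}. To our knowledge, the conjecture has not
been proved for the $D$ series or for $E_7$, and no uniform proof has been
given.

Part of our method resembles Linshaw's work \cite{L} on the semi-infinite Weil
complex, which is another $bc\be\ga$-system with a differential. He
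separated off the span $\D$ of the monomials containing a derivative, and
proved that cocycles are non-trivial by reducing them modulo $\D$. A
dimension count of Feigin-Frenkel showed that there were no other classes.
For $H^*(W)$ no such count is available, and reduction modulo $\D$ sees
only the Jacobian ring. However, the meaning of ``derivative-free''
depends on the vacuum. We show that the cohomology does not, and we
perform the reduction for an infinite sequence of vacua. This forces a
null vector to vanish, and it detects every irreducible summand. The
independence of the vacuum is close in spirit to Borisov's comparison of
lattice models \cite{Bo}, and the charges which appear are those found by
Vafa \cite{Va} for twisted sectors of orbifolds.

We begin with the vertex algebras and modules that we need, and then
define $H^*(W)$. Next we recall the representation theory of the $N=2$
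minimal models, including the modules $M_{l,m}$ named below. We then
compute the derivative-free classes for an arbitrary $W$. In the last
section we specialize to simple singularities and obtain the following.

\begin{thm}\label{main}
Let $W$ be a simple singularity with Coxeter number $h=k+2$, and let
$(N_{l\bar l})_{0\le l,\bar l\le k}$ be the Cappelli-Itzykson-Zuber matrix
of the same type. The $N=2$ currents in $H^*(W)$ generate the simple
$N=2$ vertex algebra of central charge $3k/h$. The cohomology is
concentrated in the degrees $0,\frac1h,\dots,\frac kh$, and as an $N=2$
module,
$$H^{\bar l/h}(W)\cong\bigoplus_{l=0}^k N_{l\bar l}\,M_{l,\bar l}.$$
\end{thm}

We also show that $H^0(W)$ is a simple vertex algebra. We do not compute
the structure constants of the products between summands. For
singularities which are not sums of simple ones, we obtain only the
partial information in Theorem \ref{bps} and Corollary \ref{gep}.

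\section{Vertex Algebras}
We work over $\C$ and refer to \cite{K} for the general theory. Vertex
algebras and their modules are $\Z/2$-graded, brackets are graded
commutators, and juxtaposition of fields denotes the Wick product. We
identify modules which differ by a reversal of parity.

\subsection{$N=2$ structures}
An {\it $N=2$ structure} of central charge $3\hc$ consists of a Virasoro
element $L$ of central charge $3\hc$, an even primary field $J$ of weight
$1$, and odd primary fields $G^\pm$ of weight $\frac32$, whose modes
satisfy
$$[J_m,J_n]=\hc\,m\,\delta_{m,-n},\qquad
[J_m,G^\pm_r]=\pm G^\pm_{m+r},\qquad [G^\pm_r,G^\pm_s]=0,$$
$$[G^+_r,G^-_s]=L_{r+s}+\tfrac12(r-s)J_{r+s}
+\tfrac{\hc}{2}\big(r^2-\tfrac14\big)\delta_{r,-s}.$$
Here $m,n\in\Z$ and $r,s\in\Z+\frac12$. For $j\in\Z$, define
\begin{equation}\label{Delta}
\Delta_j=[G^+_{j-1/2},G^-_{1/2-j}]
=L_0+\big(j-\tfrac12\big)J_0+\tfrac{\hc}{2}\,j(j-1).
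\end{equation}
The usual BPS inequalities are $\Delta_0\ge0$ and $\Delta_1\ge0$. The
{\it spectral flow} $\sigma^j$ is the automorphism of the algebra of modes
sending $G^\pm_r$ to $G^\pm_{r\pm j}$. It sends $\Delta_0$ to $\Delta_j$
and $J_0$ to $J_0+j\hc$. There is also the {\it mirror} automorphism,
which exchanges $G^+$ with $G^-$, $J$ with $-J$, and $\Delta_j$ with
$\Delta_{1-j}$. Set
$$v^\pm_0=1,\qquad v^\pm_r=G^\pm_{-r-1/2}\cdots G^\pm_{-5/2}G^\pm_{-3/2}1
\quad(r\ge1).$$

\begin{lem}\label{null}
Let $\A\ne0$ be a vertex algebra with an $N=2$ structure such that
$\hc<1$. Suppose that every eigenvalue of every $\Delta_j$ on $\A$ is
non-negative. Then $\hc=k/(k+2)$ for an integer $k\ge0$, and
$v^+_{k+1}=v^-_{k+1}=0$.
\end{lem}
\begin{proof}
The vector $v_r^+$ has charge $r$ and weight $r(r+2)/2$, so by
\eqref{Delta},
$$\Delta_{-r-1}v^+_r=\lambda_rv^+_r,\qquad
\lambda_r=\tfrac12(r+1)\big((r+2)\hc-r\big).$$
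Since $\lambda_r<0$ for large $r$, there is a largest $k$ with
$v^+_k\ne0$. We claim that $G^-_{k+3/2}v_k^+=0$. This is clear for $k=0$.
For $k\ge1$, this vector has charge $k-1$ and weight $(k^2-3)/2$. By the
Poincar\'e-Birkhoff-Witt theorem, a non-zero vector of charge $k-1$ in the
subalgebra generated by $L,J,G^\pm$ has weight at least $(k^2-1)/2$, which
proves the claim. Therefore
$$\lambda_kv_k^+=[G^+_{-k-3/2},G^-_{k+3/2}]v_k^+=G^-_{k+3/2}v^+_{k+1}=0,$$
and $\hc=k/(k+2)$. The hypotheses are preserved by the mirror
automorphism, and $k$ is determined by $\hc$. Hence $v^-_{k+1}=0$ as well.
\end{proof}

\subsection{The $bc\be\ga$-system and its Fock modules}
Let $\F$ be the vertex algebra generated by even fields $\be_i,\ga_i$ and
odd fields $b_i,c_i$, for $1\le i\le n$, whose only singular operator
products are
$$\be_i(z)\ga_i(w)\sim(z-w)^{-1},\qquad b_i(z)c_i(w)\sim(z-w)^{-1}.$$
We index the modes by
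\begin{align*}
\ga_i(z)&=\sum_m\ga_{i,m}z^m,&\be_i(z)&=\sum_m\be_{i,m}z^{-m-1},\\
c_i(z)&=\sum_mc_{i,m}z^m,&b_i(z)&=\sum_mb_{i,m}z^{-m-1},
\end{align*}
so that the non-zero brackets are
$[\be_{i,m},\ga_{i,m}]=[b_{i,m},c_{i,m}]=1$.

For $a,s\in\Z^n$, there is an irreducible $\F$-module generated by a
vector $|a,s\rangle$ which is annihilated by
\begin{equation}\label{vac}
\ga_{i,m}\ (m<a_i),\qquad\be_{i,m}\ (m\ge a_i),\qquad
c_{i,m}\ (m<s_i),\qquad b_{i,m}\ (m\ge s_i).
\end{equation}
The monomials in the remaining modes, which we call {\it creation modes},
applied to $|a,s\rangle$ form a basis. Let $\epsilon_i$ be the $i$-th
basis vector of $\Z^n$. The vector $b_{i,s_i}|a,s+\epsilon_i\rangle$
satisfies the conditions defining $|a,s\rangle$, so the module does not
depend on $s$. We denote it by $\F(a)$. In particular, $\F(0)=\F$.

Let $K_i$ and $K'_i$ be the zeroth Fourier modes of $\ga_i\be_i$ and
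$c_ib_i$:
$$K_i=\sum_{m\ge0}\ga_{i,m}\be_{i,m}+\sum_{m<0}\be_{i,m}\ga_{i,m},\qquad
K'_i=\sum_{m\ge0}c_{i,m}b_{i,m}-\sum_{m<0}b_{i,m}c_{i,m}.$$
They are diagonalizable on $\F(a)$, and
\begin{equation}\label{K}
K_i|a,s\rangle=-a_i|a,s\rangle,\qquad K'_i|a,s\rangle=s_i|a,s\rangle.
\end{equation}

Put $y=\ga_{i,a_i}$. Then $\F(a)$ has a tensor factor $\C[y]$, on which
$\be_{i,a_i}$ acts as $d/dy$. Replacing this factor by $\C[y,y^{-1}]$
gives an exact sequence of $\F$-modules
\begin{equation}\label{ses}
0\to\F(a)\to\F(a)[y^{-1}]\to\F(a+\epsilon_i)\to0,
\end{equation}
in which $y^{-1}|a,s\rangle$ maps to $|a+\epsilon_i,s\rangle$.

\section{Landau-Ginzburg Cohomology}
Let $W\in\C[x_1,\dots,x_n]$ be homogeneous of degree $1$ with respect to
rational weights $\deg x_i=q_i$, where $0<q_i\le\frac12$. We assume that
the origin is its only critical point. Write $W_i=\partial W/\partial x_i$
and
$$\Jac(W)=\C[x_1,\dots,x_n]/(W_1,\dots,W_n),\qquad
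\hc=\sum_{i=1}^n(1-2q_i).$$
The $W_i$ form a regular sequence. Hence the Poincar\'e polynomial of
$\Jac(W)$ is $\prod_i(1-t^{1-q_i})/(1-t^{q_i})$, which is symmetric about
degree $\hc/2$.

\begin{defn}
Let $Q$ be the zeroth Fourier mode of $\sum_ic_iW_i(\ga)$. We call
$(\F,Q)$ the Landau-Ginzburg complex of $W$, and denote its cohomology by
$H^*(W)$.
\end{defn}

The modes of the $\ga_i$ and $c_i$ supercommute, so $Q^2=0$ on every
$\F$-module. As a zeroth Fourier mode, $Q$ is a derivation. Thus $H^*(W)$
is a vertex algebra, and the cohomology of any $\F$-module is a module
over it. We have $[Q,\ga_i]=[Q,c_i]=0$, and
$$[Q,b_i]=W_i(\ga),\qquad
[Q,\be_i]=-\sum_pc_p\frac{\partial W_p}{\partial x_i}(\ga).$$

The following fields form an $N=2$ structure of central charge $3\hc$ on
$\F$, as an OPE calculation shows \cite{FGLS}\cite{Wi}:
\begin{align*}
G^+&=\sum_i\big(\partial\ga_i\,b_i-q_i\partial(\ga_ib_i)\big),\qquad
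G^-=\sum_ic_i\be_i,\\
J&=\sum_i\big(q_i\ga_i\be_i+(q_i-1)c_ib_i\big),\\
L&=\sum_i\Big(\big(1-\tfrac{q_i}2\big)\partial\ga_i\,\be_i
-\tfrac{q_i}2\ga_i\partial\be_i+\tfrac{1-q_i}2\partial c_i\,b_i
-\tfrac{1+q_i}2c_i\partial b_i\Big).
\end{align*}
The field $\ga_i$ has weight $q_i/2$ and charge $q_i$, and $c_i$ has
weight $(1+q_i)/2$ and charge $q_i-1$. All four families of generators
have positive weight, so the weight spaces of $\F$ are finite-dimensional.

\begin{lem}
The fields $L,J,G^\pm$ are cocycles.
\end{lem}
\begin{proof}
Euler's identity $\sum q_ix_iW_i=W$ gives
$$[Q,G^+]=\sum_i\partial\ga_i\,W_i(\ga)-\partial\big(W(\ga)\big)=0.$$
Also $[Q,G^-]=0$, since the Hessian of $W$ is symmetric and the $c_i$
anticommute. The fields $J$ and $L$ are obtained from the operator product
of $G^+$ with $G^-$.
\end{proof}

The operator $E=\sum_iq_i(K_i+K_i')$ commutes with the $N=2$ structure,
and $[E,Q]=Q$. We write $H^e(W)$ for the part of $H^*(W)$ on which $E=e$,
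and call $e\in\mathbb Q$ the {\it degree}. In physics it is the
right-moving $U(1)$ charge.

\begin{lem}\label{shift}
For every $a\in\Z^n$, there is an isomorphism of $H^*(W)$-modules
$H(\F(a),Q)\to H^*(W)$, possibly odd, which raises the eigenvalue of $E$
by $\sum_ia_i$.
\end{lem}
\begin{proof}
The connecting map $H(\F(a+\epsilon_i),Q)\to H(\F(a),Q)$ of \eqref{ses}
supercommutes with the modes of all cocycles, and raises the eigenvalue of
$E$ by $1$. It therefore suffices to show that $\F(a)[y^{-1}]$ is acyclic.

Let $v$ be a class in its cohomology. The modes of $\ga_i$ and the
operator $y^{-1}$ generate a commutative algebra which commutes with $Q$.
Let $R$ be the quotient of this algebra by the annihilator of $v$. In $R$,
the element $\ga_{i,m}$ is zero for $m\ll0$, nilpotent for $m<a_i$, and
invertible for $m=a_i$. Hence $\ga_i(z)$ is the sum of a nilpotent element
and a unit of $R((z))$, so it is a unit.

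Since the critical point is isolated, $x_i^r=\sum_pA_pW_p$ for some $r$
and some polynomials $A_p$. Then $\ga_i^r=[Q,\sum_pA_p(\ga)b_p]$, so the
field $\ga_i(z)^r$ acts by zero on cohomology. Thus the unit $\ga_i(z)^r$
is zero in $R((z))$. It follows that $R=0$ and $v=0$.
\end{proof}

\section{Representations of the $N=2$ Minimal Models}
Fix an integer $k\ge0$, and put $h=k+2$. Let $\cN_k$ be the simple vertex
algebra generated by an $N=2$ structure with $\hc=k/h$. We quote the
following from \cite{Ad1}\cite{Ad2}\cite{FST1}\cite{FST2}; see also
\cite{CLRW}.

\begin{thm}\label{rep}
{\rm(1)} A non-zero vertex algebra generated by an $N=2$ structure with
$\hc=k/h$, in which $v^+_{k+1}=v^-_{k+1}=0$, is isomorphic to $\cN_k$.

{\rm(2)} Every $\cN_k$-module is a direct sum of irreducible modules. The
irreducible modules are unitary, and are labeled $M_{l,m}$, where
$0\le l\le k$, $m\in\Z/2h$ and $l\equiv m\bmod2$. The only
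identifications are $M_{l,m}\cong M_{k-l,m+h}$. For $|m|\le l$, the module
$M_{l,m}$ has highest weight
$$L_0=\frac{l(l+2)-m^2}{4h},\qquad J_0=\frac mh.$$

{\rm(3)} The twist of $M_{l,m}$ by $\sigma^j$ is $M_{l,m-2j}$.
\end{thm}

Statement (1) is the Kazama-Suzuki counterpart of the fact that
$e_{-1}^{k+1}1$ generates the maximal ideal of the affine vertex algebra
of $\mathfrak{sl}_2$ at level $k$.

\begin{lem}\label{count}
Let $M$ be an $\cN_k$-module, and let $j\in\Z$. The eigenvalues of
$J_0+j\hc$ on $\ker\Delta_j$ have the form $l/h$ with $0\le l\le k$. The
eigenspace for $l/h$ lies in the isotypic component of $M_{l,l+2j}$, and
its dimension is the multiplicity of this module in $M$.
\end{lem}
\begin{proof}
We may assume that $M$ is irreducible and, by (3), that $j=0$. In a
unitary module, a vector with $L_0=J_0/2$ is a highest weight vector
\cite{LVW}. By (2), the highest weight of $M$ satisfies this equation
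exactly when $M\cong M_{l,l}$ for some $l$. Its charge is then $l/h$.
\end{proof}

The singularities with $\hc<1$ are the simple ones \cite{Sa}\cite{AGV}.
Apart from weights equal to $\frac12$, they have the weights of one of the
following normal forms, and $\hc=1-2/h$.
$$\begin{array}{c|c|c|c}
\text{type}&W&h&(hq_i)\\\hline
A_{h-1}&x^h&h&(1)\\
D_r\ (r\ge4)&x^{r-1}+xy^2&2r-2&(2,r-2)\\
E_6&x^3+y^4&12&(4,3)\\
E_7&x^3+xy^3&18&(6,4)\\
E_8&x^3+y^5&30&(10,6)
\end{array}$$
The matrices of Cappelli-Itzykson-Zuber \cite{CIZ} are the coefficients of
the following forms $\sum N_{l\bar l}\,\chi_{l+1}\bar\chi_{\bar l+1}$,
where $1\le u\le h-1$:
\begin{align*}
A_{h-1}:\ &\textstyle\sum_u|\chi_u|^2,\\
D_r:\ &\textstyle\sum_{u\text{ odd}}|\chi_u|^2
+\sum_{u\equiv h/2\bmod2}\chi_u\bar\chi_{h-u},\\
E_6:\ &|\chi_1+\chi_7|^2+|\chi_4+\chi_8|^2+|\chi_5+\chi_{11}|^2,\\
E_7:\ &|\chi_1+\chi_{17}|^2+|\chi_5+\chi_{13}|^2+|\chi_7+\chi_{11}|^2
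+|\chi_9|^2\\
&\quad+\chi_9(\bar\chi_3+\bar\chi_{15})+(\chi_3+\chi_{15})\bar\chi_9,\\
E_8:\ &|\chi_1+\chi_{11}+\chi_{19}+\chi_{29}|^2
+|\chi_7+\chi_{13}+\chi_{17}+\chi_{23}|^2.
\end{align*}
Note that $N_{l\bar l}=0$ unless $l\equiv\bar l\bmod2$.

\section{The Derivative-Free Classes in $H^*(W)$}
In this section $\hc$ is arbitrary. Fix $j\in\Z$, and let
$\theta_i\in[0,1)$ be the fractional part of $jq_i$. Define
$$I_j=\{i\mid\theta_i=0\},\qquad
\alpha_j=\sum_{i\notin I_j}\big(\theta_i-\tfrac12\big),\qquad
\hc_j=\sum_{i\in I_j}(1-2q_i).$$
Let $W^{(j)}$ be obtained from $W$ by setting $x_i=0$ for $i\notin I_j$.
This is the restriction of $W$ to the fixed subspace of the symmetry
$x_i\mapsto e^{2\pi\sqrt{-1}\,jq_i}x_i$. For $i\notin I_j$, the derivative
$W_i$ transforms by a non-trivial character, so it vanishes on this
subspace. Hence $W^{(j)}$ also has an isolated critical point. Let
$\Jac(W^{(j)})_B$ denote the part of its Jacobian ring of degree
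$\hc_j/2+B$. If $I_j$ is empty, this ring is $\C$, with $B=0$.

We work in the module $\F(a)$ with vacuum $\Omega_j=|a,s\rangle$, where
$$a_i=\theta_i-jq_i,\qquad s_i=a_i+j-1.$$
Let $\cP_j$ be spanned by the monomials in $\ga_{i,a_i}$ and $c_{i,s_i}$,
$i\in I_j$, applied to $\Omega_j$. Let $\D_j$ be spanned by all the other
monomials in the creation modes. For example, $\cP_0\subset\F$ consists of
the polynomials in the fields $\ga_i$ and $b_i$ without derivatives. The
spaces $\D_j$ play the role of the space $\D$ of \cite{L}.

\begin{lem}\label{split}
The operator $\Delta_j$ vanishes on $\cP_j$, and is diagonalizable on
$\D_j$ with positive eigenvalues. Both spaces are preserved by $Q$. The
complex $\cP_j$ is isomorphic to the space of polynomial differential
forms in the variables $x_i$, $i\in I_j$, with differential
$dW^{(j)}\wedge$.
\end{lem}
\begin{proof}
In terms of modes,
$$G^+_{j-1/2}=\sum_{i,m}(m+jq_i)\,\ga_{i,m}b_{i,m+j-1},\qquad
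G^-_{1/2-j}=\sum_{i,m}c_{i,m+j-1}\be_{i,m}.$$
By \eqref{vac}, each term of these sums annihilates $\Omega_j$. Hence
$\Delta_j\Omega_j=0$.

By \eqref{Delta}, the modes $\ga_{i,m}$ and $c_{i,m+j-1}$ are eigenvectors
of $[\Delta_j,-]$ with eigenvalue $m+jq_i$. The modes $\be_{i,m}$ and
$b_{i,m+j-1}$ have the opposite eigenvalue. The former are creation modes
when $m\ge a_i$, and then $m+jq_i\ge\theta_i$. The latter are creation
modes when $m<a_i$, and then $-(m+jq_i)\ge1-\theta_i>0$. So the creation
modes have non-negative eigenvalues, and those with eigenvalue zero are
the generators of $\cP_j$. This proves the first assertion. The second
follows because $Q$ commutes with $\Delta_j$.

The operator $Q$ is a sum of monomials in the supercommuting modes of the
$\ga_i$ and $c_i$, and in each monomial the eigenvalues add up to zero. A
mode of $\ga_i$ or $c_i$ with negative eigenvalue annihilates $\cP_j$.
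Hence only the monomials in which every factor has eigenvalue zero
contribute on $\cP_j$. They are found by substituting
$\ga_i(z)=\ga_{i,a_i}z^{a_i}$ and $c_i(z)=c_{i,s_i}z^{s_i}$ for
$i\in I_j$, and zero for $i\notin I_j$. For $i\in I_j$ we have
$a_i=-jq_i$, so $c_iW_i(\ga)$ becomes a multiple of
$z^{s_i-j(1-q_i)}=z^{-1}$. Taking the residue, and writing $x_i$ for
$\ga_{i,a_i}$ and $dx_i$ for $c_{i,s_i}$, we obtain $dW^{(j)}\wedge$.
\end{proof}

\begin{thm}\label{bps}
For every $j\in\Z$, the operator $\Delta_j$ is diagonalizable on $H^*(W)$
with non-negative eigenvalues. Its kernel is isomorphic to
$\Jac(W^{(j)})$ as a vector space. On the subspace corresponding to
$\Jac(W^{(j)})_B$,
\begin{equation}\label{charges}
J_0+j\hc=\frac{\hc}2+B-\alpha_j,\qquad E=\frac{\hc}2+B+\alpha_j.
\end{equation}
\end{thm}
\begin{proof}
By Lemmas \ref{shift} and \ref{split},
$$H^*(W)\cong H(\cP_j,Q)\oplus H(\D_j,Q).$$
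The operator $\Delta_j$ is zero on the first summand and has positive
eigenvalues on the second. The first summand is the cohomology of the
Koszul complex of a regular sequence. So it is $\Jac(W^{(j)})$,
represented by the vectors
$$f(\ga_{i,a_i})\prod_{i\in I_j}c_{i,s_i}\,\Omega_j.$$

It remains to compute the charges. By \eqref{K}, on $\Omega_j$ we have
$$J_0+j\hc=\sum_i(1-q_i-\theta_i),\qquad
E+\sum_ia_i=\sum_i(\theta_i-q_i).$$
The factors in front of $\Omega_j$ add $\deg f+\sum_{i\in I_j}(q_i-1)$ to
the first quantity, and $\deg f+\sum_{i\in I_j}q_i$ to the second. By
Lemma \ref{shift}, the second quantity is the degree of the corresponding
class in $H^*(W)$. Substituting $\deg f=\hc_j/2+B$ gives \eqref{charges}.
\end{proof}

Taking $j=0$ shows that $1\ne0$ in $H^*(W)$.

\section{The Landau-Ginzburg Complex of a Simple Singularity}
We first describe $H^*(W)$ for $\hc<1$ without using the classification of
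singularities.

\begin{thm}\label{uniform}
Suppose that $\hc<1$. Then $\hc=k/h$ for an integer $k\ge0$, where
$h=k+2$, and the $N=2$ currents in $H^*(W)$ generate $\cN_k$. The
cohomology is concentrated in the degrees $\bar l/h$ with
$0\le\bar l\le k$, and
$$H^{\bar l/h}(W)\cong\bigoplus_{\substack{0\le l\le k\\
l\equiv\bar l\bmod2}}n_{l\bar l}\,M_{l,\bar l}.$$
Setting $j=(\bar l-l)/2$ and $B=(l+\bar l-k)/2h$, the multiplicities are
\begin{equation}\label{mult}
n_{l\bar l}=\begin{cases}\dim\Jac(W^{(j)})_B&\text{if }h\alpha_j=j,\\
0&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}
\begin{proof}
By Theorem \ref{bps}, Lemma \ref{null} applies to $H^*(W)$. Together with
Theorem \ref{rep}, it shows that $\hc=k/h$, that the currents generate
$\cN_k$, and that each $H^e(W)$ is a direct sum of modules $M_{l,m}$.

Suppose that $M_{l,m}$ occurs in $H^e(W)$, and write $m=l+2j$. By Lemma
\ref{count} and Theorem \ref{bps}, there is a $B$ with
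$\Jac(W^{(j)})_B\ne0$ such that
\begin{equation}\label{two}
\frac lh=\frac{\hc}2+B-\alpha_j,\qquad e=\frac{\hc}2+B+\alpha_j.
\end{equation}
By symmetry of the Poincar\'e polynomial, $\Jac(W^{(j)})_{-B}$ is also
non-zero. On the corresponding classes, $J_0+j\hc=\hc-e$. Lemma
\ref{count} now shows that $e=\bar l/h$ for an integer
$0\le\bar l\le k$.

Since $2\sum_iq_i=n-1+2/h$, we have
$$2\alpha_j\equiv2j\sum_iq_i\equiv\frac{2j}h\mod\Z.$$
Hence $\bar l=l+2h\alpha_j\equiv m\bmod h$. After replacing $(l,m)$ by
$(k-l,m+h)$ if necessary, we have $m\equiv\bar l\bmod2h$. So only the
modules $M_{l,\bar l}$ occur in $H^{\bar l/h}(W)$, and for fixed $\bar l$
they are pairwise non-isomorphic.

Finally, apply Lemma \ref{count} to $H^{\bar l/h}(W)$ with
$j=(\bar l-l)/2$. The equations \eqref{two} with $e=\bar l/h$ are
equivalent to $h\alpha_j=j$ and $B=(l+\bar l-k)/2h$. This proves
\eqref{mult}.
\end{proof}

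\begin{proof}[Proof of Theorem \ref{main}]
We must show that $n_{l\bar l}=N_{l\bar l}$. Formula \eqref{mult} depends
only on the weights. A weight $\frac12$ contributes $0$ to $\alpha_j$ and
a factor $1$ to the Poincar\'e polynomials, so we may use the normal
forms. Put $u=l+1$ and $\bar u=\bar l+1$.

For $j=0$, \eqref{mult} says that $n_{ll}$ is the dimension of the part of
$\Jac(W)$ of degree $l/h$. The values of $u$ which occur, with
multiplicity, are $1,\dots,h-1$ in type $A$; the odd numbers
$1,3,\dots,h-1$ together with $h/2$ in type $D$; and
$$\{1,4,5,7,8,11\},\quad\{1,5,7,9,11,13,17\},\quad
\{1,7,11,13,17,19,23,29\}$$
in types $E_6,E_7,E_8$. These agree with the diagonal of $N$.

Since $\alpha_{-j}=-\alpha_j$ and $I_{-j}=I_j$, the matrix $n$ is
symmetric, as is $N$. It remains to consider $0<j<h/2$. If $h\alpha_j=j$,
each basis element of $\Jac(W^{(j)})_B$ contributes $1$ to the entry
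\begin{equation}\label{entry}
(u,\bar u)=\Big(\frac h2+hB-j,\ \frac h2+hB+j\Big).
\end{equation}

In type $A$, $h\alpha_j=j-h/2$, so there are no such entries. In type $D$,
$\theta_1=2j/h$, while $\theta_2$ is $\frac12-j/h$ for odd $j$ and $1-j/h$
for even $j$. Thus $I_j$ is empty, and $h\alpha_j=j$ exactly when $j$ is
even. We obtain the entries $(u,h-u)$ with $u<h/2$ and
$u\equiv h/2\bmod2$, as required.

In type $E$, the values of $h\alpha_j$ for $j=1,\dots,h/2-1$ are
\begin{align*}
E_6:\ &-5,\,2,\,3,\,-2,\,-1;\\
E_7:\ &-8,\,2,\,3,\,4,\,-4,\,-3,\,-2,\,8;\\
E_8:\ &-14,\,2,\,3,\,4,\,5,\,-9,\,-8,\,8,\,9,\,-5,\,-4,\,-3,\,-2,\,14.
\end{align*}
The cases with $h\alpha_j=j$, and the resulting entries \eqref{entry}, are
listed below. A dash means that $I_j$ is empty.
$$\begin{array}{c|c|c|c|l}
&j&W^{(j)}&hB&(u,\bar u)\\\hline
E_6&2&-&0&(4,8)\\
&3&x^3&\pm2&(1,7),(5,11)\\\hline
E_7&2,4,8&-&0&(7,11),(5,13),(1,17)\\
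&3&x^3&\pm3&(3,9),(9,15)\\\hline
E_8&2,4,8,14&-&0&(13,17),(11,19),(7,23),(1,29)\\
&3,9&x^3&\pm5&(7,13),(17,23),(1,19),(11,29)\\
&5&y^5&\pm3,\pm9&(1,11),(7,17),(13,23),(19,29)
\end{array}$$
These are exactly the entries of $N$ above the diagonal.
\end{proof}

We close with two consequences. If $W$ and $W'$ involve disjoint sets of
variables, the K\"unneth formula gives an isomorphism of graded vertex
algebras
\begin{equation}\label{kun}
H^*(W+W')\cong H^*(W)\otimes H^*(W').
\end{equation}

\begin{cor}
For each of the normal forms in Section 4, $H^0(W)$ is a simple vertex
algebra. It is $\cN_k$ in type $A$ and in type $D_r$ with $r$ odd. It is
$\cN_1\otimes\cN_2$ in type $E_6$, and $\cN_1\otimes\cN_3$ in type $E_8$.
In type $D_r$ with $r$ even and in type $E_7$, it is an extension
$\cN_k\oplus M_{k,0}$.
\end{cor}
\begin{proof}
The descriptions follow from Theorem \ref{main} and \eqref{kun}.
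Simplicity needs an argument only in the last two cases. There the only
possible non-zero proper ideal is $M_{k,0}$, since ideals are
$\cN_k$-submodules.

In these cases $d=h/2$ is an integer and $dq_i\in\Z$ for all $i$.
Following Li \cite{Li}, we define a new module structure on $\F$ by
letting $v$ act as $Y(\Phi(z)v,z)$, where $Y$ is the state-field
correspondence and
$$\Phi(z)=z^{-dJ_0}\exp\Big(\sum_{m\ge1}\frac dm(-z)^{-m}J_m\Big).$$
This multiplies $\ga_i(z)$ by $z^{-dq_i}$ and $c_i(z)$ by $z^{d(1-q_i)}$.
The new module is therefore $\F(a)$ with $a_i=-dq_i$, and $1$ becomes
$\Omega_{d+1}$. The action of $Q$ is unchanged, because $J_m$ annihilates
$\sum c_iW_i(\ga)$ for $m\ge0$. The operator $\Phi(z)$ commutes with $Q$
and is invertible. Hence $H(\F(a),Q)$ is generated over $H^*(W)$ by the
class of $\Omega_{d+1}$.

By Lemma \ref{shift}, the corresponding class $U$ generates $H^*(W)$ as a
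module over itself. Since $\alpha_{d+1}=\alpha_1=-\hc/2$, formula
\eqref{charges} shows that $U$ has degree $0$ and that
$J_0+(d+1)\hc=k/h$ on $U$. By Lemma \ref{count}, $U$ lies in the summand
$M_{k,k+2d+2}=M_{k,0}$. Write $1$ as a sum of modes of classes applied to
$U$, and take the part of degree zero. We see that the ideal of $H^0(W)$
generated by $U$ contains $1$, so $M_{k,0}$ is not an ideal.
\end{proof}

\begin{cor}\label{gep}
Suppose that $W$ is a sum of simple singularities in disjoint variables.
Then $H^*(W)$ is the tensor product of the algebras described in Theorem
\ref{main}, and $H^e(W)=0$ unless $0\le e\le\hc$. The same vanishing holds
for every polynomial with the same weights outside a countable union of
proper Zariski closed subsets.
\end{cor}
\begin{proof}
The first statement follows from \eqref{kun}. The joint eigenspaces of
$L_0$ and $E$ in $\F$ are finite-dimensional and depend only on the
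weights, and $Q$ depends linearly on $W$. So the vanishing of the
cohomology in a given weight and degree is a Zariski open condition on the
polynomial. There are countably many such conditions with
$e\notin[0,\hc]$, and $W$ satisfies them all.
\end{proof}

\end{document}
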